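\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[pdfborder={0 0 0}]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theo}{Theorem}
\newtheorem*{theo*}{Theorem}

\newcommand{\diff}{\mathrm{d}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}

\begin{document}

\title{Wick's formula and the large-$N$ limit of the Hall transform}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of C\'ebron's theorem that the Brownian motions on $U(N)$ and
$GL_N(\C)$ converge to their free counterparts, and that the Hall transform on $U(N)$
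converges to the free Hall transform, with errors of order $1/N^2$. The first two limits
come from counting the Wick pairings of an Euler product. The count gives the explicit
error $e^{tk(k-1)/2}/N^2$ for all mixed moments of degree $k$ of independent Brownian
motions. The squared error in the third limit is a combination of such moments, and one
free It\^o computation shows that its free counterpart is zero.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\subsection*{Brownian motions}

Let $\tr=\frac1N\Tr$ be the normalized trace on $M_N(\C)$. Let $X^1,X^2,\ldots$ be
independent Hermitian Brownian motions, normalized by
$\E[(X^l_t)_{ab}(X^l_t)_{cd}]=\frac tN\delta_{ad}\delta_{bc}$, and set
$Z=(X^2+iX^3)/\sqrt2$. The Brownian motions on $U(N)$ and $GL_N(\C)$ start from the
identity and solve
\begin{equation}\label{sde}
\diff U^{(N)}_t=i\,\diff X^1_t\,U^{(N)}_t-\tfrac12U^{(N)}_t\,\diff t,
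\qquad
\diff G^{(N)}_t=\diff Z_t\,G^{(N)}_t .
\end{equation}
These are the It\^o equations of the diffusions with generators $\frac12\Delta_{U(N)}$
and $\frac14\Delta_{GL_N(\C)}$, for the right-invariant metrics given by
$N\Re\Tr(A^*B)$.

If the $X^l$ are instead free semi-circular Brownian motions in a tracial
$W^*$-probability space $(\mathcal A,\tau)$, the same equations define the free unitary
Brownian motion $U_t$ and the free circular multiplicative Brownian motion $G_t$
(see~\cite{BianeBM,BianeSB}). We regard this as the case $N=\infty$, in which $\tr$ means
$\tau$ and the symbol $\E$ is ignored. For every $N\le\infty$ we write
$\langle A,B\rangle=\E\tr(A^*B)$ and $\|A\|_p=(\E\tr|A|^p)^{1/p}$.

\subsection*{Hall transforms}

The classical transform, applied entry by entry to matrix-valued functions, is described
by the following result.

\begin{theo*}[Hall~\cite{Hall}]
Let $t>0$ and let $f:U(N)\to M_N(\C)$ be continuous. The function
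$A\mapsto\E f(U^{(N)}_tA)$ on $U(N)$ has a unique holomorphic extension $F$ to
$GL_N(\C)$, and the map $B^{(N)}_t:f(U^{(N)}_t)\mapsto F(G^{(N)}_t)$ preserves
$\|\cdot\|_2$.
\end{theo*}

Biane~\cite{BianeSB} introduced its free analogue. We use the generating series in the
corrected form recorded in~\cite{Cebron}:
\begin{equation}\label{gen}
\sum_{n\ge0}z^nP^t_n(x)=\Big(1-z\,e^{\frac t2\frac{1+z}{1-z}}\,x\Big)^{-1}.
\end{equation}
The polynomial $P^t_n$ has degree $n$ and real coefficients, and $P_0^t=1$. The
\emph{free Hall transform} is the linear bijection $\cG_t$ of $\C[x,x^{-1}]$ which sends
$P^t_n(x)$ to $x^n$ and $P^t_n(x^{-1})$ to $x^{-n}$ for all $n\ge0$.

\subsection*{Random matrices}

Our purpose is to prove the following statement. It is Theorem~4 of~\cite{Cebron}, with
the rate $1/N^2$ in all three items.

\begin{theo}[C\'ebron~\cite{Cebron}]\label{main}
Let $t\ge0$. The following estimates hold as $N\to\infty$.
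\begin{enumerate}
\item For all Laurent polynomials $P_1,\ldots,P_r$,
\[
\E\prod_{b=1}^r\tr P_b\big(U^{(N)}_t\big)=\prod_{b=1}^r\tau\big(P_b(U_t)\big)+O(1/N^2).
\]
\item For all $P_1,\ldots,P_r\in\C\langle x,x^*,x^{-1},{x^*}^{-1}\rangle$,
\[
\E\prod_{b=1}^r\tr P_b\big(G^{(N)}_t\big)=\prod_{b=1}^r\tau\big(P_b(G_t)\big)+O(1/N^2).
\]
\item If $t>0$, then for every Laurent polynomial $P$,
\[
\Big\|B^{(N)}_t\big(P(U^{(N)}_t)\big)-\cG_t(P)\big(G^{(N)}_t\big)\Big\|_2^2=O(1/N^2).
\]
\end{enumerate}
\end{theo}

The first limit goes back to Biane~\cite{BianeBM}. The second was also obtained by
Kemp~\cite{Kemp}, and the third by Driver, Hall and Kemp~\cite{DHK}. The proofs
in~\cite{Cebron,DHK,Kemp} transfer the Laplacians of the two groups to an algebra of
trace polynomials, where they take the form $D+N^{-2}L$. The limit in item~(3) must then
be recognized as $\cG_t$. C\'ebron proves that the limit is an isometry, by checking that
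three derivations commute, and compares it with Biane's isometry. Driver, Hall and Kemp
pass to a two-parameter family of transforms and solve partial differential equations for
its generating series.

None of these steps is needed here. The proof rests on two observations.
\begin{itemize}
\item Replace each of the $k$ factors of a moment by an Euler product with $m$ steps, and
apply Wick's formula. A nonzero term is a choice, for each step, of some pairs of
factors. The terms therefore have total weight at most $(1+t/m)^{m\binom k2}$, which is
bounded in $m$. This gives items (1) and (2), jointly for independent Brownian motions
(Theorem~\ref{compare}).
\item The series \eqref{gen}, evaluated at $x=U_tB$, is a martingale as soon as $B$ is
free from $X^1$ and all its powers have trace $1$ (Theorem~\ref{cond}).
\end{itemize}
With a second copy of $U^{(N)}$, the squared norm in item (3) becomes a combination of
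moments, and these two facts evaluate it. The only outside results used in the proof are
the basic rules of It\^o calculus and Wick's formula, in their classical and free forms.
In particular, we do not use that either transform is an isometry.

Several ingredients have a history. L\'evy~\cite{Levy} found a convergent expansion in
$1/N^2$ for $U^{(N)}_t$ by Schur--Weyl duality. Park, Pfeffer, Sheffield and
Yu~\cite{PPSY} obtained surface expansions for Brownian motions on compact classical
groups from Wick's formula, and theirs is the closest precedent for our first
observation. The convergence of Euler products, for matrices and for free variables, is
studied in~\cite{Lima}, and Wei and Yin~\cite{WY} use Euler schemes to take large-$N$
limits of Hermitian equations. Resolvent martingales for processes with free increments
come from Biane~\cite{BianeFI}. The expression of $\cG_t$ as a conditional expectation is
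due to C\'ebron, and was extended by Ho~\cite{Ho}; only its direct derivation from
\eqref{gen} is offered here. Finally, C\'ebron writes a squared norm with two copies in
his treatment of the additive free Segal--Bargmann transform.

\section{Stochastic exponentials}

In this section, $N\le\infty$ is fixed. We put the processes of \eqref{sde} and their
inverses in a common form, and approximate them by polynomials in Brownian increments.

\subsection{Generalities}

\subsubsection{It\^o calculus}
A \emph{noise} is a finite sum $W=\sum_la_lX^l$ with $a_l\in\C$ and $\sum_l|a_l|^2=1$.
The adjoint of a noise is a noise. We use the following standard rules, for which we
refer to~\cite{BS} when $N=\infty$. Integrands are adapted, and they are square
integrable if $N<\infty$ and bounded if $N=\infty$.
\begin{enumerate}
\item[(a)] For It\^o processes, $\diff(AB)=\diff A\,B+A\,\diff B+\diff A\,\diff B$. The
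last term is computed from
$\diff X^l\,A\,\diff X^{l'}=\delta_{ll'}\tr(A)\,\diff t$; products of $\diff t$ with
another differential vanish.
\item[(b)] Stochastic integrals are martingales started from $0$. When $N=\infty$, the
filtration may contain from time $0$ any von Neumann algebra $\cB$ which is free from the
driving Brownian motions. Stochastic integrals are then annihilated by the conditional
expectation $\tau(\cdot\,|\,\cB)$.
\item[(c)] For a noise $W$ and an interval $I$,
$\big\langle\int_I\diff W_u\,A_u,\int_I\diff W_u\,B_u\big\rangle
=\int_I\langle A_u,B_u\rangle\,\diff u$.
\end{enumerate}

\subsubsection{Letters}\label{letters}
The \emph{exponential} of a noise $W$ is the solution of
\[
\diff V_s=\diff W_s\,V_s,\qquad V_0=1 .
\]
It is obtained by Picard iteration, and is square integrable if $N<\infty$ and bounded if
$N=\infty$. Given $t>0$, a \emph{letter} is an element $V_s$ or $V_s^*$, where $V$ is an
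exponential and $s\le t$.

The process $e^{s/2}U^{(N)}_s$ is the exponential of $iX^1$, and $G^{(N)}$ is the
exponential of $Z$. Let $H$ be the exponential of $-Z^*$. Rule (a) gives
\begin{equation}\label{null}
\diff Z\,A\,\diff Z=0=\diff Z^*A\,\diff Z^* .
\end{equation}
Hence $\diff(H^*G^{(N)})=0$, so that $H^*G^{(N)}=1$. In a finite von Neumann algebra a
left inverse is an inverse, so $H^*=(G^{(N)})^{-1}$. As $U_t^{(N)}$ is unitary, we
conclude that \emph{$U^{(N)}_t$, $G^{(N)}_t$, their inverses and the adjoints of all
these are letters, up to factors $e^{-t/2}$.}

By \eqref{null}, the positive powers of $G^{(N)}$ and of $H$ have no drift. For
$N=\infty$, rule (b) gives
\begin{equation}\label{one}
\tau(G_t^n)=1\qquad(n\in\mathbb Z).
\end{equation}

\subsection{Euler products}

Let $m\ge1$, $h=t/m$ and $\Delta_jW=W_{jh}-W_{(j-1)h}$. For the exponential $V$ of $W$
and $s\le t$, set $\Pi_0=1$ and
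\[
\Pi_j=(1+\Delta_jW)\cdots(1+\Delta_1W),\qquad V^{[m]}_s=\Pi_{\lfloor s/h\rfloor}.
\]

\begin{lemma}\label{euler}
We have $\|V_s-V^{[m]}_s\|_2^2=e^s-(1+h)^{\lfloor s/h\rfloor}$, which tends to $0$ as
$m\to\infty$.
\end{lemma}

\begin{proof}
By (c), $\|V_s\|_2^2=1+\int_0^s\|V_u\|_2^2\,\diff u$, so $\|V_s\|_2^2=e^s$. Let
$I=[(j-1)h,jh]$. Then
\[
\Pi_j=\Pi_{j-1}+\int_I\diff W_u\,\Pi_{j-1},\qquad
V_{jh}=V_{(j-1)h}+\int_I\diff W_u\,V_u .
\]
Rules (b) and (c) give $\|\Pi_j\|_2^2=(1+h)\|\Pi_{j-1}\|_2^2$ and, because $V$ is a
martingale,
\[
\langle\Pi_j,V_{jh}\rangle
=\langle\Pi_{j-1},V_{(j-1)h}\rangle+\int_I\langle\Pi_{j-1},V_u\rangle\,\diff u
=(1+h)\langle\Pi_{j-1},V_{(j-1)h}\rangle .
\]
Thus $\|\Pi_j\|_2^2=\langle\Pi_j,V_s\rangle=(1+h)^j$ for $jh\le s$. Expand the square to
conclude.
\end{proof}

\section{Free Hall transform}

In this section, $N=\infty$. We compute a conditional expectation directly from the
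series \eqref{gen}. By \eqref{one}, the result applies to $B=G_t$.

\begin{theorem}\label{cond}
Let $\cB$ be a von Neumann subalgebra of $\mathcal A$ which is free from $X^1$. Let
$B\in\cB$ be invertible, with $\tau(B^n)=1$ for all $n\in\mathbb Z$. Then, for every
Laurent polynomial $P$,
\[
\tau\big(P(U_tB)\,\big|\,\cB\big)=\cG_t(P)(B).
\]
\end{theorem}

\begin{proof}
Consider the formal power series in $z$
\[
Y_s=z\,e^{\frac s2\frac{1+z}{1-z}}\,U_sB,\qquad
R_s=(1-Y_s)^{-1}=\sum_{n\ge0}z^nP^s_n(U_sB).
\]
Each coefficient is a polynomial in $U_sB$ depending smoothly on $s$, hence an It\^o
process. All identities below are read coefficient by coefficient.

Since $\frac12\frac{1+z}{1-z}-\frac12=\frac z{1-z}$, equation \eqref{sde} gives
$\diff Y=i\,\diff X^1\,Y+\frac z{1-z}Y\,\diff s$. Rule (a), applied to $(1-Y)R=1$, gives
$\diff R=R\,\diff Y\,R+R\,\diff Y\,\diff R$. So the martingale part of $\diff R$ is
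$iR\,\diff X^1\,YR$, and $R\,\diff Y\,\diff R=-\tau(YR)\,RYR\,\diff s$. Using $YR=R-1$,
we obtain
\begin{equation}\label{dR}
\diff R=iR\,\diff X^1\,YR+\delta_s\,RYR\,\diff s,
\qquad\text{where}\quad\delta_s=\frac1{1-z}-\tau(R_s).
\end{equation}
The hypothesis on $B$ gives $\delta_0=0$. Taking traces in \eqref{dR} yields
\[
\delta_s=-\int_0^s\delta_u\,\tau(R_uY_uR_u)\,\diff u .
\]
The series $Y_u$ is divisible by $z$. So if all the $\delta_s$ are divisible by $z^n$,
they are all divisible by $z^{n+1}$. By induction, $\delta_s=0$.

Therefore $R$ has no drift, and $\tau(R_t\,|\,\cB)=R_0=\sum_nz^nB^n$. In other words,
\[
\tau\big(P^t_n(U_tB)\,\big|\,\cB\big)=B^n\qquad(n\ge0).
\]
The element $B'=(B^{-1})^*$ satisfies the same hypotheses as $B$, and
$(U_tB')^*=(U_tB)^{-1}$. Write the last display for $B'$ and take adjoints. As $P_n^t$
has real coefficients, we get $\tau\big(P^t_n((U_tB)^{-1})\,\big|\,\cB\big)=B^{-n}$. The
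theorem now holds on the basis which defines $\cG_t$, and follows by linearity.
\end{proof}

\section{Random matrices}

We compare the moments at finite $N$ with those at $N=\infty$, and deduce
Theorem~\ref{main}.

\subsection{Wick's formula}

The next lemma is the usual genus expansion (see~\cite[Lecture~22]{NS}). We include its
proof, since we need it for products of traces. By convention, $\infty^{-2g}$ equals $1$
if $g=0$ and $0$ if $g>0$.

\begin{lemma}\label{wick}
Let $A_1,\ldots,A_n$ be complex linear combinations of increments of the $X^l$, and cut
$\{1,\ldots,n\}$ into intervals $I_1,\ldots,I_r$. The numbers $c_{ij}=\E\tr(A_iA_j)$ do
not depend on $N$. There are integers $g(\pi)\ge0$, also independent of $N$, such that
for all $N\le\infty$,
\[
\E\prod_{b=1}^r\tr\Big(\prod_{i\in I_b}A_i\Big)
=\sum_\pi N^{-2g(\pi)}\prod_{\{i,j\}\in\pi}c_{ij},
\]
where $\pi$ runs over the pairings of $\{1,\ldots,n\}$.
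\end{lemma}

\begin{proof}
The first claim follows from $\E\tr(X^l_sX^{l'}_u)=\delta_{ll'}\min(s,u)$. Since
$\tr1=1$, we may assume that no interval is empty. Let $\gamma$ be the permutation whose
cycles are the intervals $I_b$ in increasing order. View a pairing $\pi$ as a product of
$n/2$ commuting transpositions.

For $N<\infty$, the left-hand side is $N^{-r}\sum_a\E\prod_i(A_i)_{a(i),a(\gamma i)}$,
summed over the maps $a:\{1,\ldots,n\}\to\{1,\ldots,N\}$. By Wick's formula, the
expectation of a product of centred jointly Gaussian variables is the sum over pairings
of the products of covariances. Here
$\E[(A_i)_{ab}(A_j)_{cd}]=c_{ij}\delta_{ad}\delta_{bc}/N$, so $\pi$ imposes
$a=a\circ\gamma\pi$. Its contribution is $N^{\#(\gamma\pi)-r-n/2}\prod c_{ij}$, where
$\#$ counts cycles.

Multiply $\gamma$ by the transpositions of $\pi$ one at a time, in any order. Each
multiplication either cuts a cycle into two arcs or merges two cycles. If $g(\pi)$ is the
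number of mergers, then $\#(\gamma\pi)=r+n/2-2g(\pi)$. This proves the formula for
$N<\infty$.

A merger occurs if some pair joins two intervals, or if two pairs in the same interval
cross: multiply by these pairs first. Otherwise every step is a cut, because after each
cut every remaining pair still lies in a single cycle, without crossings. So $g(\pi)=0$
exactly when $\pi$ is a union of non-crossing pairings of the $I_b$. The case $N=\infty$
is then the free Wick formula~\cite[Lecture~8]{NS}, which states that
$\tau(\prod_{i\in I_b}A_i)$ is the sum of $\prod c_{ij}$ over the non-crossing pairings
of $I_b$.
\end{proof}

\subsection{Comparison of moments}

\begin{theorem}\label{compare}
Let $t>0$, and let $M_1,\ldots,M_r$ be products of letters, with $k$ letters in all. For
$N\le\infty$, set $\Phi_N=\E[\tr M_1\cdots\tr M_r]$. Then, for every $N\ge1$,
\[
|\Phi_N-\Phi_\infty|\le\frac{e^{tk(k-1)/2}}{N^2}.
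\]
\end{theorem}

\begin{proof}
Define $\Phi^{[m]}_N$ by replacing each letter $V_s$ or $V_s^*$ with $V^{[m]}_s$ or its
adjoint. We prove the bound for $\Phi_N^{[m]}$, and then let $m\to\infty$ with $N$ fixed.

\subsubsection*{Step 1}
Number the letters from $1$ to $k$. Each one has become a product of factors
$1+\Delta_jW$, with at most one factor for each step $j\le m$. Expand these products and
apply Lemma~\ref{wick}. A term of the result consists of a selection of increments and a
pairing of them. For two noises $W=\sum a_lX^l$ and $W'=\sum a'_lX^l$,
\[
\E\tr(\Delta_jW\,\Delta_{j'}W')=\delta_{jj'}\,h\sum_la_la'_l ,
\qquad\Big|\sum_la_la_l'\Big|\le1 .
\]
We may therefore keep only the terms in which each pair consists of two increments of the
same step. Two such increments come from different letters.

Record such a term by the set $S$ of triples $(j,p,q)$, with $j\le m$ and $p<q\le k$, for
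which the $j$-th increments of letters $p$ and $q$ are selected and paired. The set $S$
determines the term. Hence
\[
\Phi^{[m]}_N=\sum_Sw_S\,N^{-2g_S}\qquad(N\le\infty),
\]
where the integers $g_S\ge0$ and the weights $w_S$ do not depend on $N$, and
$|w_S|\le h^{|S|}$. There are $m\binom k2$ triples, so
\[
\sum_S|w_S|\le(1+h)^{m\binom k2}\le e^{t\binom k2}.
\]
The terms with $g_S=0$ add up to $\Phi^{[m]}_\infty$. Consequently,
\begin{equation}\label{discrete}
\big|\Phi^{[m]}_N\big|\le e^{t\binom k2}\quad(N\le\infty),
\qquad
\big|\Phi^{[m]}_N-\Phi^{[m]}_\infty\big|\le\frac{e^{t\binom k2}}{N^2}\quad(N<\infty).
\end{equation}

\subsubsection*{Step 2}
Fix $N\le\infty$ and an integer $p\ge1$. The first bound of \eqref{discrete}, for the
single word $(V_s^*V_s)^p$, shows that $\|V^{[m]}_s\|_{2p}$ is bounded in $m$. Moreover
$\|V_s\|_{2p}$ is finite. Indeed, $V_s$ is bounded if $N=\infty$, and for $N<\infty$ this
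follows from Lemma~\ref{euler} and Fatou's lemma. For $D=V_s-V_s^{[m]}$ and $p\ge2$, the
Cauchy--Schwarz inequality and Lemma~\ref{euler} now give
\[
\|D\|_p^p\le\|D\|_2\,\|D\|_{2p-2}^{p-1}\xrightarrow[m\to\infty]{}0 .
\]
By H\"older's inequality, $\E[\tr M_1\cdots\tr M_r]$ is a multilinear function of its $k$
letters which is bounded by the product of their norms $\|\cdot\|_k$. Thus
$\Phi^{[m]}_N\to\Phi_N$ for each $N\le\infty$, and the second bound of \eqref{discrete}
passes to the limit.
\end{proof}

\subsection{Large-$N$ limit}

\begin{proof}[Proof of Theorem~\ref{main}]
Items (1) and (2) are trivial for $t=0$. For $t>0$, they follow by linearity from
Section~\ref{letters} and Theorem~\ref{compare}.

For item (3), let $Q=\cG_t(P)$. For $N\le\infty$, let $\widetilde U^{(N)}$ be the unitary
Brownian motion driven by $X^4$, and set
\[
D_N=P\big(U^{(N)}_tG^{(N)}_t\big)-Q\big(G^{(N)}_t\big),\qquad
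\widetilde D_N=P\big(\widetilde U^{(N)}_tG^{(N)}_t\big)-Q\big(G^{(N)}_t\big).
\]
Let $N<\infty$. The entries of $F(A)=\E\,P(U^{(N)}_tA)$ are polynomials in the entries of
$A$ and $A^{-1}$. So $F$ is holomorphic on $GL_N(\C)$, and
$B^{(N)}_t(P(U^{(N)}_t))=F(G^{(N)}_t)$. Given $G^{(N)}_t$, the matrices $D_N$ and
$\widetilde D_N$ are independent, and both have mean $(F-Q)(G^{(N)}_t)$. Therefore
\[
\Big\|B^{(N)}_t\big(P(U^{(N)}_t)\big)-Q\big(G^{(N)}_t\big)\Big\|_2^2
=\E\tr\big(\widetilde D_N^*D_N\big)
=\tau\big(\widetilde D_\infty^*D_\infty\big)+O(1/N^2).
\]
The last equality is Theorem~\ref{compare}, since $\widetilde D_N^*D_N$ is a linear
combination of products of letters, with coefficients independent of $N$.

Let $\cB$ be the von Neumann algebra generated by the free processes $X^2,X^3,X^4$. It is
free from $X^1$, and it contains $G_t$ and $\widetilde D_\infty$. By \eqref{one} and
Theorem~\ref{cond}, $\tau(D_\infty\,|\,\cB)=0$. Hence
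$\tau(\widetilde D_\infty^*D_\infty)=0$.
\end{proof}

\subsection{Complements}

\subsubsection{Trace polynomials}
The same proof gives the extension of item (3) in~\cite[Theorem~4.7]{Cebron}. Let $P$ and
$Q$ be linear combinations of maps $A\mapsto A^{n_0}\tr(A^{n_1})\cdots\tr(A^{n_r})$, with
$n_j\in\mathbb Z$, and suppose that $Q(G_t)=\tau(P(U_tG_t)\,|\,G_t)$. The element denoted
by $e^{\frac t2\Delta_U}P$ in~\cite{Cebron} is one such $Q$. Then
\[
\Big\|B^{(N)}_t\big(P(U^{(N)}_t)\big)-Q\big(G^{(N)}_t\big)\Big\|_2^2=O(1/N^2).
\]
Indeed, Theorem~\ref{compare} covers products of traces. Moreover, $P(U_tG_t)$ is a
Laurent polynomial in $U_tG_t$ with scalar coefficients. By Theorem~\ref{cond}, its
conditional expectation onto $\cB$ lies in the von Neumann algebra generated by $G_t$,
and so equals $Q(G_t)$. Thus $\tau(D_\infty\,|\,\cB)=0$ as before.

\subsubsection{Processes}
Letters may be taken at different times and from different noises.
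Theorem~\ref{compare} therefore also gives the convergence of all finite-dimensional
$*$-distributions (see~\cite{BianeBM,Kemp}), jointly for independent copies of $U^{(N)}$
and $G^{(N)}$, and with an explicit error.

\subsubsection{Unitarity}
Let $t>0$. Hall's theorem and Theorem~\ref{main} give, for every Laurent polynomial $P$,
\[
\|P(U_t)\|_2=\lim_{N\to\infty}\big\|P(U^{(N)}_t)\big\|_2
=\lim_{N\to\infty}\big\|\cG_t(P)(G^{(N)}_t)\big\|_2=\|\cG_t(P)(G_t)\|_2 .
\]
Since $\cG_t$ is bijective, $P(U_t)\mapsto\cG_t(P)(G_t)$ extends to a unitary map between
the $L^2$-closures of $\C[U_t,U_t^{-1}]$ and $\C[G_t,G_t^{-1}]$. This recovers Biane's
isometry~\cite{BianeSB}, which is an input to the proof in~\cite{Cebron}.

\end{document}
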